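\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\id}{\mathrm{id}}

\title{On descending relations between Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keating showed that a relation between Dehn twists in a Lefschetz stabilisation of a surface forces the same relation on the surface. Her proof rests on the Seidel--Smith localisation theorem. We give a short proof which uses only ordinary Lagrangian Floer cohomology. The main observation is that, by the argument principle, a chain of holomorphic strips which leaves the central fibre of a stabilisation cannot come back to it.
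\end{abstract}

\maketitle

\section{Introduction and statement of the main theorem}

Many configurations of circles on surfaces have counterparts in every dimension. The vanishing cycles of a plane curve singularity $f(x,y)$ determine those of $f(x,y)+z_1^2+\dots+z_m^2$, and a plumbing of annuli determines a plumbing of copies of $T^\ast S^n$. In each dimension the spheres give a group generated by Dehn twists. Keating \cite{Keating} proved that the higher-dimensional group always surjects onto the two-dimensional one. The purpose of this note is to give a more elementary proof of her theorem, which is stated for the following general construction.

\begin{dfn}[{\cite[Definitions 1.3 and 1.4]{Keating}}]\label{dfn:stab}
Let $v_1,\dots,v_k$ be exact Lagrangian spheres in a Liouville domain $F$, and let $\sigma$ be a permutation of the indices. Form the exact Lefschetz fibration $\pi\colon M\to\D$ with fibre $F$ whose vanishing cycles, along $2k$ equally spaced radial paths, are
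\[
v_{\sigma(1)},\dots,v_{\sigma(k)},v_{\sigma(1)},\dots,v_{\sigma(k)}.
\]
The two paths labelled $i$ lie on a diameter, and $V_i$ denotes the matching cycle over their union. After rounding corners, $(M;\{V_i\})$ is a \emph{Lefschetz one-stabilisation} of $(F;\{v_i\})$. An \emph{$m$--stabilisation} is the result of $m$ successive one-stabilisations, with a free choice of $\sigma$ each time.
\end{dfn}

\begin{thm}[{Keating \cite[Theorem 1.9]{Keating}}]\label{thm:main}
Let $v_1,\dots,v_k$ be exact circles in a two-dimensional Liouville domain $\Sigma$, and let $(M^{2n};\{V_i\})$ be any $(n-1)$--stabilisation of $(\Sigma;\{v_i\})$. Then, for every word in the Dehn twists,
\[
\prod_j\tau_{V_{i_j}}^{m_j}=\id\in\pi_0\Symp^c(M)
\quad\Longrightarrow\quad
\prod_j\tau_{v_{i_j}}^{m_j}=\id\in\pi_0\Symp^c(\Sigma).
\]
\end{thm}

\subsection{Comparison with earlier proofs}

We keep Keating's outline. One closes up some arcs on $\Sigma$ to circles, stabilises these too, and compares Floer cohomology in adjacent dimensions using an involution whose fixed locus is the central fibre.

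In \cite{Keating} the comparison is imported from the localisation theorem of Seidel and Smith \cite{SeidelSmith}, and recent applications such as \cite{GWX} rely on it in that form. That theorem is substantial because holomorphic strips may leave the fixed locus and later return. Such chains of strips add correction terms to the differential of the fixed locus \cite[Section 2.2]{SeidelSmith}. They are dealt with by a localisation map, built by cutting down compactified moduli spaces of all dimensions. The recent approach of Bao, Lawson and Mak \cite{BLM}, written for odd primes, also uses moduli spaces of all dimensions, to build a larger complex containing the fixed one as a subcomplex.

Our point is that in a stabilisation \emph{no such chains exist} (Lemma \ref{lma:no_return}). The Floer complex of the central fibre is then a subquotient of the ordinary Floer complex, and the comparison is a few lines of linear algebra. No equivariant Floer cohomology or localisation map is constructed.

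The remaining steps are also shorter, because we only test whether Floer cohomology vanishes. On the surface, a parity count replaces the identification of Floer cohomology with minimal intersection numbers. We need neither a fibred model for Dehn twists, nor a computation of $HF(V_i,V_j)$, nor a second enlargement to kill $H^1(M)$.

Several ingredients are borrowed. The double cover model of a stabilisation is Seidel's \cite[Section 18]{Seidel_book}, \cite[Section 6]{Seidel_suspending}. The choice of an invariant regular almost complex structure follows Khovanov and Seidel \cite[Section 5]{KS}, and straightening the Lagrangians near the fixed locus follows \cite{SeidelSmith}. The deformed differential in Proposition \ref{prp:inequality} is the usual Tate differential of Smith theory. Counting intersections of strips with a nearby fibre is in the spirit of the basepoint filtrations of \cite{OS}.

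\subsection*{Conventions}

$HF$ denotes ungraded Floer cohomology of closed exact Lagrangians, with coefficients in $\F_2$. It is invariant under Hamiltonian isotopy. For spheres of dimension at least two, every Lagrangian isotopy is Hamiltonian. Spheres are parametrised, matching cycles in the usual way. A Dehn twist in an exact sphere is an exact symplectomorphism, well defined up to Hamiltonian isotopy.

As in \cite{Keating}, Liouville domains with collections of spheres are considered up to deformation. A deformation identifies the completions and moves the spheres by Hamiltonian isotopies, so it affects neither Floer cohomology nor relations between twists. Up to deformation, a Lefschetz fibration over the disc can be specified by its fibre and its vanishing cycles; see \cite[Sections 15--16]{Seidel_book} for this background.

\section{Proof of the main theorem}

\subsection{Test curves on a surface}

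\begin{lma}\label{lma:surface}
Every two-dimensional Liouville domain $\Sigma$ is a subdomain of a Liouville domain $\Sigma'$ containing pairwise disjoint exact circles $s_1,\dots,s_m$ with the following property. If $\phi$ is a product of Dehn twists in exact circles in $\Sigma$, and $HF(\phi(s_i),s_j)=0$ for all $i\neq j$, then $\phi=\id\in\pi_0\Symp^c(\Sigma)$.
\end{lma}

\begin{proof}
We may treat the components of $\Sigma$ separately. Choose disjoint arcs $a_1,\dots,a_r$ which cut $\Sigma$ into discs, and let $a_{r+1},\dots,a_{2r}$ be disjoint parallel copies of them. Attach a one-handle at the ends of each $a_j$, and close up $a_j$ with the core to get a circle $s_j$. To make $s_j$ exact, push a finger of the core out of one side or the other of its handle, into the cylindrical end. This changes the integral of the Liouville form by any desired amount, and keeps the circles disjoint. Let $\Sigma'$ be a truncation containing the fingers.

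Fix $i>r$. Let $b=\phi(a_i)$, perturbed to be transverse to $a_1,\dots,a_r$, and let $\tilde b$ be a lift of $b$ to the universal cover $\tilde\Sigma$. For $j\leq r$, the generators of $CF(\phi(s_i),s_j)$ are the points of $b\cap a_j$. Sort them according to which lift of $a_j$ the path $\tilde b$ meets there.

The differential respects this sorting. Indeed, the boundary of a strip is a contractible loop, made of a path in $\phi(s_i)$ and a path in $s_j$. It passes algebraically zero times over each handle, and the two circles use different handles. So the two paths can be homotoped, rel ends, into $b$ and $a_j$ respectively. The resulting loop is contractible in $\Sigma$, since $\pi_1(\Sigma)\to\pi_1(\Sigma')$ is injective, and so its two corners lie on the same lift of $a_j$.

The complex is therefore a direct sum over the lifts of $a_j$. Each summand is acyclic, hence of even dimension. Thus $\tilde b$ crosses every lift of $a_1,\dots,a_r$ an even number of times. Each of these lifts separates $\tilde\Sigma$, so $\tilde b$ ends in the same complementary region as it starts. So does the lift of $a_i$ with the same initial point. Such a region projects injectively to $\Sigma$, so the two lifts end at the same point, and $\phi(a_i)$ is homotopic to $a_i$ rel ends.

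The arcs $a_{r+1},\dots,a_{2r}$ cut $\Sigma$ into discs, so $\phi$ is isotopic to the identity rel boundary by the Alexander method \cite[Sections 1.2 and 2.3]{FM}. By Moser's argument the isotopy can be made symplectic.
\end{proof}

\subsection{Symmetric models}

Let $(F;\{v_i\})$ and $\sigma$ be as in Definition \ref{dfn:stab}, with $\dim F\geq2$. Take an exact Lefschetz fibration $f\colon E\to\D$ with $f^{-1}(0)=F$ and with vanishing cycles $v_{\sigma(1)},\dots,v_{\sigma(k)}$ along radial paths. Choose it to be trivial near $F$ and near the horizontal boundary, meaning that its one-form is pulled back from $F$ there. Put
\[
M=\{(e,z)\in E\times\D \mid f(e)=z^2\},\qquad \pi(e,z)=z,\qquad \iota(e,z)=(e,-z).
\]
Give $M$ the one-form pulled back from $E$, plus a large multiple of the standard Liouville form of the $z$--disc. Then $\pi$ has the vanishing cycles required by Definition \ref{dfn:stab}, so we may use it as our model for the one-stabilisation.

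The involution $\iota$ preserves the Liouville form, and its fixed locus is the central fibre $F=\pi^{-1}(0)$. Over a small open disc $D$ centred at $0$ we have a symplectic product
\[
\pi^{-1}(D)=F\times D,\qquad \iota(x,z)=(x,-z).
\]
Call a Lagrangian sphere $L\subset M$ \emph{symmetric} if $\iota$ preserves it and acts on it as the standard reflection. Its \emph{equator} $L\cap F$ is then an exact Lagrangian sphere in $F$. The matching cycle $V_i$ is the preimage of a Lefschetz thimble of $f$. It consists of two balls, glued along $v_i$ and exchanged by $\iota$, so it is symmetric with equator $v_i$. Different matching cycles lie over different diameters, so
\begin{equation}\label{eq:disjoint}
V_i\cap V_j=v_i\cap v_j\qquad(i\neq j).
\end{equation}

\begin{lma}\label{lma:enlarge}
Let $F$ be a subdomain of a Liouville domain $F'$, and let $s_1,\dots,s_m\subset F'$ be exact Lagrangian spheres. After deformation, any one-stabilisation $(M;\{V_i\})$ of $(F;\{v_i\})$ is a subdomain of a one-stabilisation $(M';\{V_i\}\cup\{S_j\})$ of $(F';\{v_i\}\cup\{s_j\})$.
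\end{lma}

\begin{proof}
Glue $(F'\setminus F)\times\D$ to $E$ along the horizontal boundary. Then extend the fibration over a larger disc, adding a critical point on each of $m$ new rays from the origin, with vanishing cycles $s_1,\dots,s_m$ along those rays. Let $M'$ be the double cover of the result, as above.
\end{proof}

\begin{lma}\label{lma:twist}
If $V\subset M$ is symmetric with equator $v$, then $\tau_V$ has a representative which commutes with $\iota$ and restricts to $\tau_v$ on $F$.
\end{lma}

\begin{proof}
The equivariant Weinstein neighbourhood theorem identifies $\iota$ near $V$ with the reflection of $T^\ast S^n$, and hence $F$ with $T^\ast S^{n-1}$. The model twist is a reparametrised geodesic flow, extended over the zero-section by the antipodal map. It commutes with the reflection, and it restricts to the model twist of $T^\ast S^{n-1}$ because the equator is totally geodesic.
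\end{proof}

\begin{lma}\label{lma:straight}
Let $L_0,L_1\subset M$ be symmetric spheres. After Hamiltonian isotopies through symmetric spheres, and after shrinking $D$, they are transverse and satisfy
\begin{equation}\label{eq:straight}
L_0\cap\pi^{-1}(D)=l_0\times(\R\cap D),\qquad
L_1\cap\pi^{-1}(D)=l_1\times(\ii\R\cap D).
\end{equation}
Here $l_0,l_1$ are transverse, and Hamiltonian isotopic in $F$ to the original equators.
\end{lma}

\begin{proof}
First make the equators transverse, using a Hamiltonian on $F$ cut off by a function of $|z|$. We now straighten $L=L_0$ without moving its equator $l$; the argument for $L_1$ is the same.

For $x\in l$ we have $T_xL=T_xl\oplus\R\,\xi(x)$, where $\xi(x)\in\C^\ast$ points into the upper hemisphere. The map $\xi\colon l\to\C^\ast$ is homotopic to the restriction of $\pi$ to a nearby parallel sphere in $L$. That sphere bounds a polar cap on which $\pi\neq0$, so $\xi$ is nullhomotopic and has a smooth argument $h\colon l\to\R$. Extend $h$ to a compactly supported function on $F$. The flow of a suitable constant multiple of $h(x)|z|^2$, cut off in $|z|$, commutes with $\iota$, fixes $F$ pointwise, and rotates the normal plane at $x$ through $-h(x)$. So we may assume that $L$ is tangent to $l\times\R$ along $l$.

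Near $l$, identify $M$ with $T^\ast l\times T^\ast\R$, and let $y$ be the coordinate on $\R$. Then $L$ is the graph of $dg$, for a function $g$ which is even in $y$ and is $O(y^3)$. Let $\chi$ be an even bump function equal to $1$ near $0$. For small $\epsilon$ the function $\chi(y/\epsilon)g$ is $C^2$--small. Hence the functions $(1-r\chi(y/\epsilon))g$, for $r\in[0,1]$, define an isotopy through symmetric spheres, and the last one agrees with $l\times\R$ near $F$.

Once \eqref{eq:straight} holds, the spheres are transverse over $D$. Elsewhere $\iota$ acts freely, so a generic invariant Hamiltonian perturbation supported away from $F$ makes them transverse.
\end{proof}

\subsection{Strips and the central fibre}

Fix $L_0,L_1$ as in Lemma \ref{lma:straight}. Call a point of $L_0\cap L_1$ \emph{central} if it lies in $F$. After shrinking $D$, all other intersection points lie outside $\pi^{-1}(\overline D)$.

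We compute Floer cohomology before rounding the corners of $M$, as in \cite{Seidel_book}. Near $\partial M$ we fix an $\iota$--invariant compatible almost complex structure which makes $\pi$ holomorphic and is a convex product structure along the horizontal boundary. The maximum principle then keeps strips away from $\partial M$. Call a family $J=(J_t)_{t\in[0,1]}$ of compatible almost complex structures \emph{adapted} if it extends this choice, is $\iota$--invariant, and on $F\times D$ is the product of a family $J^F$ with the standard structure on $D$. Such families exist for any $J^F$ with the given behaviour near $\partial F$, since $\iota$ is free away from $F$.

A \emph{strip} is a finite-energy solution $u\colon\R\times[0,1]\to M$ of $\partial_su+J_t\partial_tu=0$ with boundary on $L_0$ and $L_1$. We direct strips in the sense of the Floer differential. A \emph{chain} is a finite sequence of strips, each starting at the intersection point where the previous one ends. Primitives of the Liouville form on $L_0$ and $L_1$ are $\iota$--invariant, since $\iota$ has fixed points on both. So the action of intersection points is $\iota$--invariant, and it is strictly monotone along chains of non-constant strips.

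\begin{lma}\label{lma:no_return}
For any adapted $J$, a chain which starts and ends at central points lies entirely in $F$.
\end{lma}

\begin{proof}
Let $u_1,\dots,u_p$ be the chain, and pick $\zeta\in D\setminus(\R\cup\ii\R)$. By \eqref{eq:straight}, $\pi$ omits the value $\zeta$ on $L_0\cup L_1$. Let $w_j$ be the winding number about $\zeta$ of the boundary of $\pi\circ u_j$. The map $\pi\circ u_j$ is holomorphic wherever it takes values in $D$. By the argument principle, $w_j$ counts the preimages of $\zeta$, with positive multiplicities.

The sum $\sum w_j$ is the winding number of the image under $\pi$ of a path in $L_0$ followed by a path in $L_1$, each with its ends on the equator. The spheres are simply connected and their equators are connected. So each path can be homotoped, within its sphere and rel ends, into the equator, where $\pi=0$. Hence $\sum w_j=0$, and every $\pi\circ u_j$ omits $\zeta$.

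This holds for all such $\zeta$. By the open mapping theorem, $\pi\circ u_j$ is locally constant wherever it takes values in $D$. If $u_j$ starts at a central point then $\pi\circ u_j$ does take such values, so it is constant, and therefore zero. In that case $u_j$ also ends at a central point, and the lemma follows by induction on $j$.
\end{proof}

\begin{lma}\label{lma:regular}
There is an adapted $J$ for which all strips are regular. Moreover, $J^F$ is regular for $(l_0,l_1)$, and strips in $F$ have the same index in $F$ and in $M$.
\end{lma}

\begin{proof}
Choose a regular $J^F$. Along a strip in $F$, the linearised operator is the direct sum of the one in $F$ and the Cauchy--Riemann operator on the trivial line bundle with boundary conditions $\R$ and $\ii\R$. The second summand is the operator of a constant strip at a transverse intersection point, so it is invertible. This deals with strips in $F$.

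For the others we vary $J$ invariantly, away from $\pi^{-1}(\overline D)$ and $\partial M$. Recall two standard facts about a non-constant strip $u$ \cite{FHS,Oh}. First, the preimage of any point is discrete in the open strip. Second, the \emph{injective points} form an open dense set. These are the points $(s,t)$ at which $\partial_su\neq0$ and $u(s,t)$ is neither an end of $u$ nor equal to $u(s',t)$ for any $s'\neq s$.

The usual Sard--Smale argument \cite[Section 5]{FHS} reduces generic regularity to showing that an element of the cokernel which annihilates all variations of $J$ is zero. For this one varies $J$ near $(t,u(s,t))\in[0,1]\times M$, where $(s,t)$ is an injective point. This forces the element to vanish near $(s,t)$, and so everywhere by unique continuation. An invariant variation has to be repeated near $(t,\iota u(s,t))$. The second copy has no effect along $u$ provided that
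\begin{equation}\label{eq:mirror}
\iota u(s,t)\notin\overline{u(\R\times\{t\})}.
\end{equation}
So it is enough to find an injective point satisfying \eqref{eq:mirror} at which $J$ may be varied.

By Lemma \ref{lma:no_return}, a non-constant strip $u$ not contained in $F$ has a non-central end $x$, and $J$ may be varied near $x$. The point $\iota x\neq x$ has the same action as $x$, so it is not an end of $u$. As $u^{-1}(\iota x)$ is countable in the open strip, some line $\R\times\{t_0\}$ with $0<t_0<1$ misses it. By compactness, there is an open interval $I\ni t_0$ such that $u(\R\times I)$ avoids a neighbourhood of $\iota x$. Any injective point of $\R\times I$ far enough along the end at $x$ will do.
\end{proof}

\begin{prp}\label{prp:inequality}
If $L_0,L_1\subset M$ are symmetric spheres with equators $l_0,l_1\subset F$, then
\[
\dim HF(l_0,l_1)\leq\dim HF(L_0,L_1).
\]
\end{prp}

\begin{proof}
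Apply Lemmas \ref{lma:straight} and \ref{lma:regular}. Then $\iota$ acts on $CF(L_0,L_1)$ and commutes with the differential $d$. Let $\K=\F_2(q)$ be the field of rational functions in one variable, and on $C=CF(L_0,L_1)\otimes\K$ put
\[
d_q=d+q(1+\iota).
\]
This squares to zero. A minor which is non-zero at $q=0$ is non-zero in $\K$, so the rank of $d_q$ is at least that of $d$. Hence $\dim_\K H(C,d_q)\leq\dim HF(L_0,L_1)$, and it remains to compute the left-hand side.

Let $C_0$ be the span of the central points. Let $C_+$ be the span of the non-central points which can be reached by a chain starting at a central point. By Lemma \ref{lma:no_return} and the invariance of $J$,
\[
C_+\ \subset\ C_+\oplus C_0\ \subset\ C
\]
are subcomplexes for $d_q$. On the middle quotient $1+\iota$ vanishes, and the strips counted by $d$ are exactly those counted in $F$. So this quotient is $CF(l_0,l_1)\otimes\K$.

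The outer two pieces, $C_+$ and $C/(C_+\oplus C_0)$, have bases on which $\iota$ acts freely. Filter them by action. The graded pieces are sums of two-dimensional complexes $\langle x,\iota x\rangle$ with differential $q(1+\iota)$, and these are acyclic. Therefore $H(C,d_q)\cong HF(l_0,l_1)\otimes\K$.
\end{proof}

\subsection{Descending to the surface}

We can now recover the inequality of \cite[Theorem 2.7]{Keating}, and with it the main theorem.

\begin{cor}\label{cor:words}
Let $(M;\{V_i\})$ be a stabilisation of $(\Sigma;\{v_i\})$. Let $\Phi$ be a word in the $\tau_{V_i}$, and $\phi$ the same word in the $\tau_{v_i}$. Then for all $i,j$,
\[
\dim HF(\phi(v_i),v_j)\leq\dim HF(\Phi(V_i),V_j).
\]
\end{cor}

\begin{proof}
By induction it is enough to treat a one-stabilisation of an arbitrary $F$. With the representatives of Lemma \ref{lma:twist}, the sphere $\Phi(V_i)$ is symmetric with equator $\phi(v_i)$. Now apply Proposition \ref{prp:inequality}.
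\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $n\geq2$. Write $\Phi$ and $\phi$ for the two words in the statement, and take $\Sigma'$ and the circles $s_j$ from Lemma \ref{lma:surface}. Applying Lemma \ref{lma:enlarge} $n-1$ times, we find $(M;\{V_i\})$ inside a stabilisation $(M';\{V_i\}\cup\{S_j\})$ of $(\Sigma';\{v_i\}\cup\{s_j\})$. The spheres $S_j$ are pairwise disjoint by \eqref{eq:disjoint}.

The symplectic isotopy from $\Phi$ to the identity has compact support in $M$, so it extends to $M'$. Thus $\Phi(S_i)$ is Lagrangian isotopic to $S_i$, and hence Hamiltonian isotopic to it. For $i\neq j$, Corollary \ref{cor:words} applied to $M'$ gives
\[
\dim HF(\phi(s_i),s_j)\leq\dim HF(\Phi(S_i),S_j)=\dim HF(S_i,S_j)=0.
\]
By Lemma \ref{lma:surface}, $\phi=\id\in\pi_0\Symp^c(\Sigma)$.
\end{proof}

\section{A corollary for Fukaya categories}

The same argument proves the categorical form of the theorem, \cite[Theorem 2.15]{Keating}.

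\begin{cor}
Take $\Sigma'$ and the $s_j$ as in Lemma \ref{lma:surface}, and let $(M';\{V_i\}\cup\{S_j\})$ be any stabilisation of $(\Sigma';\{v_i\}\cup\{s_j\})$. If a word in the $\tau_{V_i}$ acts on the compact Fukaya category of $M'$ by a functor quasi-isomorphic to the identity, then the same word in the $\tau_{v_i}$ is trivial in $\pi_0\Symp^c(\Sigma)$.
\end{cor}

\begin{proof}
Call the word $\Phi$. Each $\Phi(S_i)$ is quasi-isomorphic to $S_i$, so for $i\neq j$ we have $HF(\Phi(S_i),S_j)\cong HF(S_i,S_j)=0$. Conclude by Corollary \ref{cor:words} and Lemma \ref{lma:surface}.
\end{proof}

\end{document}
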